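\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}

\title[Limits of irreducible cycles]{Limits of irreducible cycles:\\ a converse to the connectedness principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which effective one-cycles in projective space have a multiple that is a limit of smooth connected curves. Connectedness of the support is the only condition, and every sufficiently large multiple is then such a limit. The method is to deform the cycle inside a product of curves, which avoids obstruction theory. We also show that every map from a connected nodal curve to projective space becomes smoothable after a cover of explicit degree, and that no single multiple serves for all space curves. Finally, we prove that the analogous statement for cycles of dimension $d$ in $\PP^n$ fails exactly when $2\le d\le n-2$.
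\end{abstract}

\maketitle

\section{Introduction}

A basic task in the study of projective curves is to recognize their \emph{degenerations}. By the connectedness principle of Enriques and Zariski, a limit of smooth connected curves is connected. The converse fails in many ways. There are curve singularities that cannot be smoothed~\cite{Mu75}, embedded nodal curves that cannot be smoothed~\cite{HH85}, and stable maps whose contracted components prevent smoothing~\cite{ES}. The relevant moduli spaces have arbitrarily bad singularities~\cite{Va06}, so a simple criterion is not expected. One may hope for a better answer after passing to multiples, as is customary in questions about positivity of cycles. The problem then reads: \emph{is some multiple of every connected effective one-cycle in $\PP^n$ a limit of smooth connected curves?}

We answer this question affirmatively and decide its analogue for cycles of every dimension. The proofs for curves make no attempt to control the cohomology of a normal bundle. We map a product of curves to $\PP^n$ so that the given cycle is the image of a complete intersection, and we deform it in the product. Since the smoothable cycles form a closed set, the construction can be iterated.

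\subsection{Statement of results}
All varieties are defined over $\CC$, and all cycles are nonzero and effective. We write $|Z|$ for the support of a cycle $Z$. Limits are taken in the Chow variety. A one-cycle in $\PP^n$ is \emph{smoothable} if it is a limit of smooth connected curves in $\PP^n$, each taken with multiplicity one.

\begin{mainthm}\label{thm:A}
Let $Z$ be a one-cycle in $\PP^n$, where $n\ge 3$. The following are equivalent.
\begin{enumerate}
\item The support of $Z$ is connected.
\item The cycle $mZ$ is smoothable for some $m\ge 1$.
\item The cycle $mZ$ is smoothable for all sufficiently large $m$.
\end{enumerate}
\end{mainthm}

There is no restriction on the singularities or genera of the components, or on the way they meet. The proportions of their multiplicities are prescribed in advance.

The second result concerns maps. It permits contracted components and other targets, and it gives an explicit multiple. An \emph{equivariant compactification} of a connected algebraic group $G$ is a projective variety containing $G$ as a dense open subset, to which the translation action extends.

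\begin{mainthm}\label{thm:B}
Let $X$ be an equivariant compactification of a connected commutative algebraic group $G$. Let $C$ be a connected projective nodal curve with $k$ irreducible components, each of geometric genus at most $\gamma$, and let $f\colon C\to X$ send every node into $G$. For each $N\ge 2\gamma+1$ there are a connected nodal curve $C'$ and a morphism $\pi\colon C'\to C$, with
\[
\pi_*[C']=N^{k-1}[C],
\]
such that $f\circ\pi$ is the special fiber of a one-parameter family of maps to $X$ whose other members have smooth connected domain.
\end{mainthm}

The condition on the nodes is vacuous for abelian varieties. For projective spaces, smooth quadrics and Grassmannians it can always be met, by taking $G$ to be a general big cell.

In Theorem~\ref{thm:A} the multiple must be allowed to depend on the cycle.

\begin{mainthm}\label{thm:C}
For every $M\ge 1$ there is a connected reduced curve $Z\subset\PP^3$ such that no cycle with support $Z$ and all multiplicities at most $M$ is smoothable.
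\end{mainthm}

In higher dimension, a limit of integral varieties is connected in codimension one. Our last result says when this condition suffices.

\begin{mainthm}\label{thm:D}
Let $1\le d\le n-1$. The following are equivalent.
\begin{enumerate}
\item Every $d$-cycle in $\PP^n$ whose support is connected in codimension one has a multiple that is a limit of integral varieties.
\item Either $d=1$ or $d=n-1$.
\end{enumerate}
If $2\le d\le n-2$, there are integral $d$-dimensional varieties $X,Y\subset \PP^n$, meeting in dimension $d-1$, such that no cycle $aX+bY$ with $a,b\ge 1$ is a limit of integral varieties.
\end{mainthm}

\subsection{Further discussion}
The general smoothing theorems known to us either impose a cohomological hypothesis or change the support of the cycle. Those of Sernesi~\cite{Se84} and Hartshorne--Hirschowitz~\cite{HH85} assume the vanishing of $H^1$ for a modification of the normal bundle. Comb smoothing~\cite[II.7]{Ko96} and the work of Koll\'ar and Tian~\cite{KT} attach auxiliary curves. The theorem of Koll\'ar and Voisin~\cite{KV24} replaces a cycle by a rationally equivalent signed combination of smooth subvarieties. The last three results apply to much more general ambient varieties than ours. In Theorem~\ref{thm:A}, on the other hand, the cycle remains effective and no component is added.

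The question is related to two problems in Hartshorne's book~\cite{Ha70}. The first asks whether every connected projective curve is a set-theoretic complete intersection; see also~\cite{Ly89}. Complete intersections are smoothable, so a connected curve supporting no smoothable cycle would be a counterexample. Theorem~\ref{thm:A} shows that there is no such curve. The second asks whether a multiple of a curve with ample normal bundle moves in the ambient manifold; see~\cite{Ot16}. We do not settle either of these two problems.

Several of our tools are classical. Sums of curves go back to Lie's translation surfaces, and the dimension count in Lemma~\ref{lem:bad} is a relative form of the usual argument for general projections. The example in Theorem~\ref{thm:C} elaborates the familiar one of a plane curve with a line attached, and rests on Halphen's bound. The obstruction in Theorem~\ref{thm:D} is the connectedness of strongly pseudoconvex boundaries, as in Kohn--Rossi~\cite{KR65}. It refines connectedness in codimension one, which appears in~\cite{Ha62} for complete intersections and in~\cite{KS95} for Gr\"obner degenerations. A different obstruction to approximation by irreducible surfaces, the Hodge index theorem, was used on toric varieties by Babaee and Huh~\cite{BH17}.

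\subsection*{Prerequisites}
We use standard properties of Chow varieties~\cite{BM19,Ko96}, the properness of the space of stable maps~\cite{FP97}, and the theorems of Bertini and Kleiman~\cite{Kl74}. The remaining results that we quote are stated where they are needed.

\section{Cycles and products of curves}

\subsection{Limits of cycles}
Cycles of fixed dimension and degree on a polarized projective variety are parametrized by a projective variety. Its classical topology is that of weak convergence of integration currents. Addition of cycles is continuous, as is the action of $\mathrm{PGL}_{n+1}$ on cycles in $\PP^n$. The cycle underlying a flat family of subschemes varies continuously, and so does the image cycle of a family of stable maps.

If $Z_j\to Z$, then $|Z_j|\to |Z|$ in the Hausdorff metric. If moreover $\sigma$ is a morphism to $\PP^n$ defined on a neighborhood of $|Z|$, then $\sigma_*Z_j\to\sigma_*Z$. Finally, it is immediate from the definition that a limit of smoothable cycles is smoothable.

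\subsection{A surface through two curves}\label{sec:two}
Let $V=\CC^{n+1}$ with $n\ge 3$, and let $\PP^n=\PP(V)$ be the space of lines in $V$. Let $A,B\subset\PP^n$ be integral curves through a point $P=[v]$. Write
\[
f\colon \widetilde A\to\PP^n,\qquad h\colon \widetilde B\to\PP^n
\]
for their normalizations, of genera $g_A$ and $g_B$. Choose $p\in\widetilde A$ and $q\in\widetilde B$ over $P$. Put $S=\widetilde A\times\widetilde B$, and let $s\colon S\to\PP(V\otimes V)$ be the composite of $f\times h$ with the Segre embedding.

On the subspace $K=V\otimes v+v\otimes V$ define a linear map
\[
\lambda_0\colon K\to V,\qquad \lambda_0(x\otimes v+v\otimes y)=x+y.
\]
It is well defined, since the two summands meet in the line spanned by $v\otimes v$. Its kernel consists of the tensors $x\otimes v-v\otimes x$. Let $\Pi$ be the affine space of linear maps $\lambda\colon V\otimes V\to V$ extending $\lambda_0$. Each $\lambda\in\Pi$ gives a rational map
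\[
\sigma_\lambda=\lambda\circ s\colon S\dashrightarrow\PP^n.
\]
This map is regular along $\widetilde A\times\{q\}$ and $\{p\}\times\widetilde B$, where it restricts to $f$ and $h$ respectively.

If $s$ embeds a length two subscheme $\xi\subset S$, let $\Lambda_\xi\subset V\otimes V$ be the two-dimensional subspace spanned by $s(\xi)$. Call $\xi$ \emph{good for $\lambda$} if $s$ embeds $\xi$ and $\lambda$ is injective on $\Lambda_\xi$, and \emph{bad} otherwise. The map $\sigma_\lambda$ is regular along every good subscheme and embeds it.

Let $\overline A,\overline B\subset\PP(V/\CC v)$ be the closures of the projections of $A$ and $B$ from $P$. Each is a point or an integral curve. Consider the following condition.
\begin{itemize}
\item[$(*)$] The set $\overline A\cap\overline B$ is finite, and it is empty if $\overline A$ or $\overline B$ is a point.
\end{itemize}

\begin{lemma}\label{lem:bad}
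Assume $(*)$. For general $\lambda\in\Pi$, the bad subschemes form a subset of dimension at most one in the Hilbert scheme $S^{[2]}$.
\end{lemma}

\begin{proof}
A morphism defined on a length two scheme either embeds it or contracts it to a reduced point. Also, the length two subschemes of $S$ supported in a given finite set form a family of dimension at most one. We divide $S^{[2]}$ into three constructible subsets.

First consider those $\xi$ that $s$ does not embed. Both $f\circ\mathrm{pr}_1$ and $h\circ\mathrm{pr}_2$ then contract $\xi$. One of the two projections embeds $\xi$; by symmetry, say $\mathrm{pr}_1$. Its image $\xi_1$ is one of the finitely many length two subschemes of $\widetilde A$ contracted by $f$. If $\mathrm{pr}_2$ contracts $\xi$, then $\xi=\xi_1\times\{y\}$ for some $y\in\widetilde B$. If $\mathrm{pr}_2$ embeds $\xi$, the same reasoning applied to $h$ places the support of $\xi$ in a fixed finite set. This subset therefore has dimension at most one.

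Next consider those $\xi$ embedded by $s$ for which $\Lambda_\xi\cap\ker\lambda_0\neq0$. Then $\Lambda_\xi$ contains a tensor $x\otimes v-v\otimes x$ with $x\notin\CC v$. Let $E_1,E_2\subset V$ be the spans of the images of $\xi$ under $f\circ\mathrm{pr}_1$ and $h\circ\mathrm{pr}_2$. They have dimension at most two, and $\Lambda_\xi\subset E_1\otimes E_2$. It follows that
\[
E_1=E_2=\langle x,v\rangle.
\]
Let $\ell\subset\PP^n$ be the corresponding line through $P$. It either contains a point of $A$ other than $P$, or is tangent to a smooth branch of $A$ at $P$. In both cases it defines a point of $\overline A$, and in the same way it defines a point of $\overline B$. By $(*)$ there are finitely many such lines, and none is equal to $A$ or $B$. The support of $\xi$ lies in the finite set $f^{-1}(\ell)\times h^{-1}(\ell)$. So this subset also has dimension at most one.

For every remaining $\xi$, the map $\lambda_0$ is injective on $\Lambda_\xi\cap K$. As $\lambda$ ranges over $\Pi$, its restriction to $\Lambda_\xi$ ranges over all linear maps agreeing with $\lambda_0$ on $\Lambda_\xi\cap K$. If this intersection has dimension two, then $\xi$ is good for all $\lambda$. If it has dimension one or zero, failure of injectivity is a condition of codimension $n$ on $\lambda$. Since $\dim S^{[2]}=4$, the pairs $(\xi,\lambda)$ with $\xi$ in this subset and bad for $\lambda$ form a set of dimension at most $\dim\Pi+4-n$. Its general fiber over $\Pi$ has dimension at most $4-n\le 1$.
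\end{proof}

\begin{proposition}\label{prop:join}
Let $n\ge3$, and let $A,B\subset\PP^n$ be integral curves, possibly equal, with a common point. If $a\ge 2g_B+1$ and $b\ge 2g_A+1$, then $aA+bB$ is smoothable.
\end{proposition}

\begin{proof}
Let $P=[v]$ be a common point. Its stabilizer in $\mathrm{PGL}_{n+1}$ is connected and acts transitively on $\PP(V/\CC v)$, which has dimension at least two. By Kleiman's theorem, the pair $(A,\tau B)$ satisfies $(*)$ for all $\tau$ in a dense open subset of the stabilizer. The cycles $aA+b\,\tau B$ tend to $aA+bB$ as $\tau$ tends to the identity. We may thus assume $(*)$, and we fix $\lambda$ as in Lemma~\ref{lem:bad}.

The divisor
\[
D=a\,\bigl(\widetilde A\times\{q\}\bigr)+b\,\bigl(\{p\}\times\widetilde B\bigr)
\]
has associated line bundle $\cO(bp)\boxtimes\cO(aq)$, which is very ample by the hypotheses on $a$ and $b$. Containing a given length two subscheme therefore imposes two conditions on the members of its linear system. By Lemma~\ref{lem:bad}, a general member $\Gamma$ contains no bad subscheme. It is smooth and connected by Bertini's theorem. Hence $\sigma_\lambda$ is regular along $\Gamma$ and embeds it in $\PP^n$.

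Let $\Gamma$ tend to $D$ through such members. Since $\sigma_\lambda$ is regular along the support of $D$, the smooth connected curves $\sigma_\lambda(\Gamma)$ tend to $(\sigma_\lambda)_*D=aA+bB$.
\end{proof}

The bounds in the proposition are uniform in families, so they pass to limits.

\begin{corollary}\label{cor:join}
Let $n\ge3$, and let $Z$ and $W$ be one-cycles in $\PP^n$ whose supports meet. Suppose that each is a limit of integral curves. If $a\ge(\deg W)^2$ and $b\ge(\deg Z)^2$, then $aZ+bW$ is smoothable.
\end{corollary}

\begin{proof}
Choose integral curves $A_j\to Z$ and $B_j\to W$, and a point $P\in|Z|\cap|W|$. There are points $x_j\in A_j$ and $y_j\in B_j$ tending to $P$. Choose projective transformations $\tau_j$ tending to the identity with $\tau_j(y_j)=x_j$.

The geometric genus $g$ of an integral curve of degree $\delta$ satisfies
\[
2g+1\le(\delta-1)(\delta-2)+1\le\delta^2.
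\]
So $aA_j+b\,\tau_jB_j$ is smoothable by Proposition~\ref{prop:join}. These cycles tend to $aZ+bW$.
\end{proof}

\subsection{Trees of curves}\label{sec:tree}
Fix a tree with vertices $1,\dots,k$ and smooth connected projective curves $C_1,\dots,C_k$ of genus at most $\gamma$. For each edge $e$ and each endpoint $i$ of $e$, fix a point $p_{e,i}\in C_i$. We require the points chosen on any one curve to be distinct. For $j\ne i$, write $p_{j\to i}=p_{e,j}$, where $e$ is the first edge on the path from $j$ to $i$.

In the product $Y=C_1\times\dots\times C_k$ consider the curves
\[
T_i=\{x\in Y: x_j=p_{j\to i}\text{ for all }j\ne i\}\cong C_i .
\]
If $i$ and $j$ are joined by an edge $e$, then $T_i$ and $T_j$ meet in one point with distinct tangents. That point corresponds to $p_{e,i}$ and to $p_{e,j}$. If the path from $i$ to $j$ has an interior vertex $l$, then $p_{l\to i}\neq p_{l\to j}$, so $T_i$ and $T_j$ are disjoint. Thus $T=\bigcup_i T_i$ is the nodal curve obtained by gluing the $C_i$ along the tree.

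\begin{proposition}\label{prop:tree}
If $N\ge2\gamma+1$, there is a flat one-parameter family of subschemes of $Y$ whose general member is a smooth connected curve and whose special member has cycle $N^{k-1}[T]$.
\end{proposition}

\begin{proof}
For each edge $e$, with endpoints $i$ and $j$, put
\[
D_e=N\{x_i=p_{e,i}\}+N\{x_j=p_{e,j}\}.
\]
This divisor is the pullback of a very ample divisor on $C_i\times C_j$, and it contains $T$.

Suppose that $x$ lies on every $D_e$. For each edge choose an endpoint $j(e)$ with $x_{j(e)}=p_{e,j(e)}$. The marked points on each curve are distinct, so $e\mapsto j(e)$ is injective and omits exactly one vertex $i$. By induction on the distance of $e$ from $i$, the vertex $j(e)$ is the endpoint of $e$ farther from $i$. Hence $x\in T_i$, and the $k-1$ divisors $D_e$ meet set-theoretically in $T$.

Near a general point of $T_i$ these divisors are $N\{x_j=p_{j\to i}\}$, for $j\neq i$. Their intersection is therefore a complete intersection curve with cycle $N^{k-1}[T]$. It varies in a flat family when the $D_e$ are moved slightly in their linear systems.

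Let $\Gamma$ be the intersection of general members of these systems. It is smooth by Bertini's theorem. We prove that it is connected by induction on $k$; for $k=1$ we have $\Gamma=C_1$. Let $j$ be a leaf, joined to $i$ by the edge $e$. The other edges define a smooth connected curve $\Gamma'\subset\prod_{l\ne j}C_l$. By the computation of its cycle class above, $\Gamma'$ has degree $N^{k-2}$ over $C_i$. Now $\Gamma$ is the preimage of an ample divisor under the finite morphism
\[
\Gamma'\times C_j\longrightarrow C_i\times C_j .
\]
It is an ample divisor on a connected smooth projective surface, so it is connected. To finish, restrict the family of intersections to a general curve in the parameter space through the point $(D_e)_e$.
\end{proof}

\subsection{Pseudoconvex surfaces}
The obstruction in higher dimension combines two classical theorems.

The first is due to Grauert and Narasimhan~\cite{Gr62,Na62}. Suppose that a reduced complex space has a continuous exhaustion function which is smooth and strictly plurisubharmonic outside a compact set. Then it admits a proper surjection onto a Stein space which is an isomorphism outside compact sets.

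The second is the Hartogs theorem~\cite[Chapter~I]{BS76}. On a connected normal Stein space of dimension at least two, a holomorphic function defined outside a compact set agrees, outside a larger compact set, with a global holomorphic function.

\begin{lemma}\label{lem:end}
Let $\Omega$ be a reduced complex space of pure dimension two with an exhaustion function as above. Let $\Omega'$ be a noncompact connected component of its normalization. A locally constant function defined outside a compact subset of $\Omega'$ is constant outside a larger compact subset.
\end{lemma}

\begin{proof}
Let $\Omega\to R$ be the map to a Stein space given by the first theorem. The image of $\Omega'$ is a two-dimensional irreducible component of $R$. The normalization $R'$ of this component is connected, normal and Stein. The induced map $\Omega'\to R'$ is proper, and it is an isomorphism outside compact sets.

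Transport the function to the complement of a compact set in $R'$. Outside a larger compact set it agrees with a holomorphic function on $R'$. That function is constant on a nonempty open set, hence constant.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Smoothing multiples: Theorem~\ref{thm:A}}
It is clear that (3) implies (2). A Hausdorff limit of connected compact sets is connected, so (2) implies (1).

Assume (1). Write $Z=C_1+\dots+C_k$ with the $C_i$ integral, allowing repetitions. Order them so that each $C_i$ with $i\ge2$ meets an earlier one, and put $Z_i=C_1+\dots+C_i$.

Fix $\ell\in\{2,3\}$. We claim that for each $i$ there is an $e\ge0$ such that $\ell^eZ_i$ is a limit of integral curves. For $i=1$ take $e=0$. If $\ell^eZ_{i-1}$ is such a limit, then Corollary~\ref{cor:join} shows that
\[
\ell^{c}\,(\ell^eZ_{i-1})+\ell^{c+e}\,C_i=\ell^{c+e}Z_i
\]
is smoothable for large $c$. This proves the claim.

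We obtain coprime positive integers $u$ and $u'$ such that $uZ$ and $u'Z$ are limits of integral curves. By Corollary~\ref{cor:join} again, $(au+bu')Z$ is smoothable whenever $a$ and $b$ exceed a fixed bound. Every sufficiently large integer has the form $au+bu'$ with $a$ and $b$ above that bound, and (3) follows. \qed

\subsection{Proof of Theorem~\ref{thm:B}}
Let $C_1,\dots,C_k$ be the normalizations of the components of $C$, and let $f_i\colon C_i\to X$ be the induced maps. Choose a spanning tree of the dual graph of $C$. Each edge $e$ of the tree is a node of $C$. Its two branches give points $p_{e,i}$ as in Section~\ref{sec:tree}, and we let $g_e\in G$ be its image under $f$. The resulting curve $T\subset Y$ is a partial normalization $\nu\colon T\to C$.

Let $U_i\subset Y$ be the open set on which $f_j(x_j)\in G$ for all $j\neq i$. It contains $T_i$. Using the action of $G$ on $X$, define a morphism
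\[
\sigma_i\colon U_i\to X,\qquad
\sigma_i(x)=\Bigl(\prod_{j\neq i}f_j(x_j)\prod_e g_e^{-1}\Bigr)\cdot f_i(x_i).
\]
For $i\ne j$, all of the points $f_l(x_l)$ lie in $G$ when $x\in U_i\cap U_j$. Since $G$ is commutative, the $\sigma_i$ agree on these overlaps. They glue to a morphism $\sigma$ on the neighborhood $U=\bigcup_i U_i$ of $T$.

Sending $j\neq i$ to the first edge on the path from $j$ to $i$ is a bijection onto the set of edges. The factor in parentheses is therefore the identity along $T_i$. Thus $\sigma|_T=f\circ\nu$.

Apply stable reduction to the family of Proposition~\ref{prop:tree}, regarding its smooth members as maps to $Y$. After a base change we obtain a family of stable maps whose special fiber $C'\to Y$ has image cycle $N^{k-1}[T]$. As $C'$ is reduced, this map factors through $T$. Let $\pi$ be its composite with $\nu$, so that $\pi_*[C']=N^{k-1}[C]$. After shrinking the base, the whole family maps into $U$. Composing with $\sigma$ gives the required smoothing of $f\circ\pi$. \qed

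\subsection{Proof of Theorem~\ref{thm:C}}
We use Halphen's bound, proved by Gruson and Peskine~\cite{GP78}. If a smooth connected curve in $\PP^3$ of degree $D>s(s-1)$ and genus $g$ lies on no surface of degree less than $s$, then
\begin{equation}\label{eq:halphen}
2g-2\le \frac{D^2}{s}+(s-4)D .
\end{equation}

Let $r=\binom{M+2}{2}$, and take $r$ general lines $L_1,\dots,L_r$ through the point $P=[1:0:0:0]$. No nonzero form of degree $M$ vanishes on all of them. Indeed, write such a form as $\sum_i x_0^{M-i}F_i(x_1,x_2,x_3)$. Each $F_i$ then has degree at most $M$ and vanishes at $r$ general points of $\PP^2$, so it is zero.

Let $A$ be a smooth plane curve of degree $\delta\ge3$ through $P$, and put
\[
Z=A\cup L_1\cup\dots\cup L_r .
\]
We show that $Z$ has the stated property when $\delta$ is large in terms of $M$.

Suppose that smooth connected curves $\Gamma_j$ tend to $aA+\sum_i b_iL_i$, where $1\le a,b_i\le M$. Their degree is $D=a\delta+b$, with $b=\sum_i b_i\le Mr$. For large $j$ the curve $\Gamma_j$ lies on no surface of degree at most $M$, since a limit of such surfaces would contain all the $L_i$.

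After passing to a subsequence, the $\Gamma_j$ have a common genus $g$ and converge to a stable map. The components of its domain that dominate $A$ have degrees $a_1,\dots,a_t$ over $A$, with sum $a$. By the Riemann--Hurwitz formula,
\[
g\ \ge\ \sum_{i=1}^t\bigl(a_i(g(A)-1)+1\bigr)\ \ge\ 1+\frac{a\delta(\delta-3)}2 .
\]
For $\delta>M(M+1)$ we may apply \eqref{eq:halphen} with $s=M+1$, and we find
\[
a\delta(\delta-3)\le\frac{(a\delta+b)^2}{M+1}+(M-3)(a\delta+b).
\]
The coefficient of $\delta^2$ is $a$ on the left and $a^2/(M+1)<a$ on the right. There are finitely many possible pairs $(a,b)$, independently of $\delta$. For large $\delta$ the inequality fails for all of them. \qed

\subsection{Higher dimensions: Theorem~\ref{thm:D}}
Every effective divisor in $\PP^n$, $n\ge2$, is a limit of smooth connected hypersurfaces. Together with Theorem~\ref{thm:A}, this shows that (2) implies (1). It remains to construct the examples for $2\le d\le n-2$.

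Let $X_0\subset\PP^4$ be a smooth cubic surface in a hyperplane, and let $\ell\subset X_0$ be a line. The stabilizer of $\ell$ in $\mathrm{PGL}_5$ acts transitively on $\PP^4\setminus\ell$. Let $Y_0$ be the translate of $X_0$ by a general element of this stabilizer. By Kleiman's theorem, $F=X_0\cap Y_0$ is the union of $\ell$ and a finite set.

\begin{proposition}\label{prop:cubics}
Embed $\PP^4$ linearly in $\PP^n$, where $n\ge4$. Then $X_0\cup Y_0$ is not a Hausdorff limit of irreducible surfaces in $\PP^n$.
\end{proposition}

\begin{proof}
We first construct a function that separates the two surfaces. The line $\ell$ is a $(-1)$-curve on $X_0$. Contract it, and choose disjoint coordinate balls $\{\|z\|^2<4\}$ centered at the finitely many points in the image of $F$. Take the function equal to $\min(\|z\|^2,3)$ on these balls and to $3$ elsewhere, and pull it back to $X_0$. The result is a continuous function $\rho_X$ with zero set $F$, which is smooth and strictly plurisubharmonic on $\{0<\rho_X<3\}$. Define $\rho_Y$ on $Y_0$ in the same way.

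The compact shell $\Sigma_X=\{1\le\rho_X\le2\}$ is disjoint from $Y_0$. On a neighborhood of $\Sigma_X$ in $\PP^n$ consider
\[
\rho_X\circ r+c\cdot\operatorname{dist}(\,\cdot\,,X_0)^2,
\]
where $r$ is a smooth tubular retraction onto $X_0$. At a point of $\Sigma_X$, the Levi form of the squared distance is semipositive with kernel $TX_0$. The Levi form of $\rho_X\circ r$ is positive definite on $TX_0$. For large $c$ the sum is therefore strictly plurisubharmonic near $\Sigma_X$. The same construction applies to the shell $\Sigma_Y\subset Y_0$.

By the Tietze extension theorem, we obtain a continuous function $\rho\colon\PP^n\to[0,\infty)$ that extends $\rho_X$ and $\rho_Y$, and that is smooth and strictly plurisubharmonic on an open neighborhood $O$ of $\Sigma_X\cup\Sigma_Y$. Choose also disjoint open neighborhoods $O_X$ and $O_Y$ of the disjoint compact sets $\{\rho_X\ge1\}$ and $\{\rho_Y\ge1\}$.

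Suppose that $S$ is an irreducible surface sufficiently close to $X_0\cup Y_0$. Then
\[
S\cap\{\rho\ge1\}\subset O_X\cup O_Y,\qquad S\cap\{1\le\rho\le2\}\subset O,
\]
and $S$ meets both $O_X\cap\{\rho>2\}$ and $O_Y\cap\{\rho>2\}$. On $\Omega=S\cap\{\rho<2\}$ the function $1/(2-\rho)$ is an exhaustion. It is smooth and strictly plurisubharmonic outside the compact set $S\cap\{\rho\le1\}$, so Lemma~\ref{lem:end} applies to $\Omega$.

Let $\widetilde S$ be the normalization of $S$, which is connected. Let $\widetilde\Omega\subset\widetilde S$ be the preimage of $\Omega$, and pull $\rho$ back to $\widetilde S$. On $\{\rho>1\}\subset\widetilde S$, let $\chi$ be the locally constant function equal to $0$ over $O_X$ and to $1$ over $O_Y$.

Only finitely many components of $\widetilde\Omega$ meet the compact set $\{\rho\le1\}$. None of them is compact, because $\widetilde S$ is connected and $\widetilde\Omega\neq\widetilde S$. By Lemma~\ref{lem:end}, on each of these components $\chi$ has a constant value outside a compact subset. Redefine $\chi$ to take that value on the whole component. This alters $\chi$ only inside a compact subset of $\widetilde\Omega$, so it produces a locally constant function on all of $\widetilde S$. That function takes both values $0$ and $1$ on $\{\rho>2\}$, contradicting the connectedness of $\widetilde S$.
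\end{proof}

For $d=2$ take $X=X_0$ and $Y=Y_0$. For $d>2$, let $X,Y\subset\PP^{d+2}\subset\PP^n$ be the cones over $X_0$ and $Y_0$ with a common vertex $\PP^{d-3}$ disjoint from $\PP^4$. They meet in dimension $d-1$.

Suppose that integral varieties $V_j$ tend to $aX+bY$, with $a,b\ge1$. Let $L\subset\PP^n$ be a very general linear subspace of codimension $d-2$. By Bertini's theorem, every $V_j\cap L$ is an irreducible surface. Intersection with $L$ is continuous at cycles that meet $L$ properly, so these surfaces tend to $(X\cup Y)\cap L$ in the Hausdorff metric. But $L\cap\PP^{d+2}$ is a four-dimensional linear space disjoint from the vertex. Hence $(X\cup Y)\cap L$ is projectively equivalent to $X_0\cup Y_0$, and we have a contradiction with Proposition~\ref{prop:cubics}. \qed

\end{document}
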